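# Insulating and metallic temperature dependences of resistivity in a quasi-one-dimensional Fermi liquid in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheleznyak and Yakovenko proposed that the resistivity along the chains of a quasi-one-dimensional (Q1D) conductor is insulating ($d\rho_{xx}/dT<0$) when a magnetic field reduces the effective dimensionality to one, and metallic otherwise. They found no microscopic model that behaves in this way. We derive their rule from the Boltzmann equation with normal electron-electron collisions and anisotropic elastic backscattering. For any transverse dispersion law, the slope is positive in zero field, negative in a strong field of generic direction, and positive at the magic angles. For chains with short-range period-doubling disorder, and with umklapp scattering included, two-sided bounds show that the upturn can be arbitrarily large. It ends in a maximum at the magic angles and in a plateau at other angles. No gap or phase transition is involved. The theory is controlled for weak scattering and a cyclotron energy below the temperature. We do not claim a quantitative fit to (TMTSF)₂PF₆.

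## I. Experimental Introduction

Near 9 kbar, the organic conductor (TMTSF)₂PF₆ is a metal with an open Fermi surface. Its chains run along **a**. They are coupled into layers along **b**, with a tunneling amplitude $t_b\approx290$ K, and much more weakly along **c**.

Without a magnetic field, $\rho_{xx}$ falls roughly as $T^2$ on cooling. In a field of about 8 T across the layers, it passes through a minimum near 20 K and then rises, reaching about ten times its zero-field value near 8 K [1]. At lower temperatures the direction of the field matters. At Lebed's magic angles [2], where the field is parallel to a lattice vector, $\rho_{xx}$ falls again. At other angles it keeps rising or saturates. A similar upturn occurs in (TMTSF)₂ClO₄ [3]. These changes take place well above the field-induced spin-density-wave transition, and NMR shows no feature at the magic angles [4].

Zheleznyak and Yakovenko (ZY) [5] summarized the data by the dimensionality rule quoted in the abstract. They divided its derivation into two problems:

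(a) Obtain a field-induced $d\rho_{xx}/dT<0$ for a single layer (the 2D problem).

(b) Show that the third direction restores the metallic slope for some orientations of the field and not for others (the 3D problem).

They showed that Gor'kov's density-wave precursor scenario [6] does not solve (a), and they left both problems open. We solve both in weak-scattering kinetic theory, for the ZY Hamiltonian with static disorder added.

## II. Theoretical Picture

Let the elastic transport rate $\gamma(\mathbf p)$ vary over the Fermi surface, with mean $\bar\gamma$. In zero field the current is carried mostly where $\gamma$ is small. Normal collisions conserve the current, but they move electrons out of these regions, so they raise the resistivity.

A strong field of generic direction sweeps every electron through the whole transverse Brillouin zone. Every electron then feels the rate $\bar\gamma$, which gives the largest resistivity that the disorder can produce. Collisions disturb this averaging, so now they *lower* the resistivity.

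At a magic angle one transverse momentum is conserved, and the zero-field argument applies to that momentum. The effective dimensionality is thus one plus the number of transverse momenta conserved by the Lorentz force.

We turn this picture into two results.

**A. Sign of the slope** (Secs. VI and VII). Take any transverse dispersion law, any smooth nonconstant $\gamma(\mathbf p)$, any $T>0$, and no umklapp scattering.

1. In zero field, $d\rho_{xx}/dT>0$.
2. In a sufficiently strong field, $d\rho_{xx}/dT<0$ for a single layer, and for almost every field direction in 3D.
3. In a sufficiently strong field along a lattice vector, $d\rho_{xx}/dT>0$, provided that the orbit average of $\gamma$ differs between orbits.

**B. Size of the effect** (Sec. VIII). In an explicit model that includes umklapp scattering, $\rho_{xx}$ passes on cooling through a minimum and then rises by an arbitrarily large factor. It falls again by an arbitrarily large factor at the integer magic angles, and it stays high at all other angles. The zero-field resistivity is metallic throughout. For a single layer, the rise follows $H^2/T^2$ up to logarithms.

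## III. Review of Theoretical Models

Golden-rule umklapp scattering in a field gives angular structure in $\rho_{xx}$, but a metallic slope [5,7]. The theory of incoherent interlayer hopping [8] addresses the magic angles and not the slope. McKenzie and Moses [9] obtained a minimum and a maximum at the magic angles in Fermi-liquid theory. Their result concerns the *interlayer* resistivity, and they note that their model describes intralayer transport poorly.

Chaikin [10] attributed the magic angles to hot spots, and we use his idea that commensurate orbits can miss them. Hot and cold spots in Q1D metals were studied in the relaxation-time approximation [10–12], where

$$
\sigma_{xx}\propto\Big\langle\int_0^\infty dt\,\exp\Big[-\int_0^t \frac{dt'}{\tau(\mathbf p(t'))}\Big]\Big\rangle .
$$

If $1/\tau$ grows with $T$ at every $\mathbf p$, this expression decreases with $T$ in every field. No such model can solve problem (a). The in-scattering terms of the collision integral are essential.

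Several other ingredients are known. Cold regions short-circuit hot spots in zero field [13], and a magnetic field undoes this [14]. Normal collisions give a metallic slope in zero field when elastic scattering is anisotropic [15], which is the content of A1. The high-field expansion goes back to Ref. [16]. The slow modes used in Sec. VIII are the collision invariants of a cosine band [17].

To our knowledge, the sign reversal A2, its removal A3, and result B are new.

## IV. Q1D Conductor in a Magnetic Field

We set $\hbar$, $k_B$ and the speed of light to one. The two sheets of the Fermi surface have the dispersion laws

$$
\varepsilon_\pm=\pm v_Fk_x+\varepsilon_\perp(\pm\mathbf p),\qquad
\varepsilon_\perp(\mathbf p)=\sum_{\mathbf l}2t_{\mathbf l}\cos(\mathbf l\cdot\mathbf p+\varphi_{\mathbf l}),
$$

where $\mathbf p=(p_y,p_z)$ is the dimensionless transverse momentum. A field along $\mathbf c-\nu\mathbf b$ produces the motion $\dot{\mathbf p}=\pm\omega(1,\nu)$. Here $\omega=ebv_FH_\perp$ is the cyclotron energy $E_H$ of ZY, and $H_\perp$ is the field component normal to the layers. We write $D=\partial_{p_y}+\nu\,\partial_{p_z}$. For a single layer, $p_z$ is absent.

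An electric field $\mathcal E$ along the chains changes the Fermi function $n$ by $ev_F\mathcal E(-\partial n/\partial\varepsilon)\Phi_\pm$, with $\Phi_-(\mathbf p)=-\Phi_+(-\mathbf p)$. Let $\Phi=\Phi_+(\mathbf p,x)$, where $x=\varepsilon/T$. Angular brackets denote the average over $\mathbf p$ and over $x$ with the weight $m(x)=1/[4\cosh^2(x/2)]$. The Boltzmann equation is

$$
(\omega D+C)\Phi=1,\qquad C=K+N+U,\qquad \rho\equiv\frac1{\langle\Phi\rangle}=\frac{2e^2v_F}{\pi bc\,\sigma_{xx}} . \tag{1}
$$

The operators $K$, $N$ and $U$ describe elastic, normal and umklapp scattering. For each symmetric operator we write $C(f,h)=\langle fCh\rangle$ and $C[f]=C(f,f)$.

As in Refs. [11,12], we calculate $1/\sigma_{xx}$. It equals $\rho_{xx}$ exactly if only $t_b$ and $t_c$ are nonzero and $K$ commutes with the shift $\mathbf p\to\mathbf p+(\pi,\pi)$. Indeed, $\omega D+C$ then commutes with the shift while the transverse velocities change sign, so $\sigma_{xy}=\sigma_{xz}=0$. The disorder of Sec. VIII has this symmetry.

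The elastic operator $K$ is bounded, symmetric and independent of $T$, and it acts on $\mathbf p$ only. Point impurities ensure $K\ge\gamma_0>0$. We define

$$
\gamma(\mathbf p)=K1,\qquad \bar\gamma=\langle\gamma\rangle,\qquad \beta=\gamma-\bar\gamma .
$$

The interactions are those of ZY: on-chain forward and umklapp amplitudes $g_2$ and $g_3$, with $\tilde g_i=g_i/2\pi v_F$.

In a normal collision, a $+$ electron goes from $\mathbf p_1$ to $\mathbf p_3$, and a $-$ electron goes from $-\mathbf p_4$ to $-\mathbf p_2$. Thus $\mathbf p_1+\mathbf p_2=\mathbf p_3+\mathbf p_4$. Write $\Delta\Phi=\Phi_1+\Phi_2-\Phi_3-\Phi_4$ and $\Xi=\Delta\varepsilon_\perp$. Conservation of energy and longitudinal momentum fixes the energy transfer at $Ty=\Xi/2$. The golden-rule rate is $2\pi\tilde g_2^2T$ times the thermal factor

$$
\int dx\,dx'\,n(x)n(x')[1-n(x-y)][1-n(x'+y)]=S(y/2),\qquad S(y)=\frac{y^2}{\sinh^2y}.
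$$

Symmetrizing over the four electrons, we obtain

$$
N[\Phi]=\frac{\pi}{2}\tilde g_2^2T\,\big\langle S(\Xi/4T)\,(\Delta\Phi)^2\big\rangle_c . \tag{2}
$$

In an umklapp collision, $\sum_i\mathbf p_i=0$. With $\Xi_U=\sum_i\varepsilon_\perp(\mathbf p_i)$,

$$
U[\Phi]=\frac{\pi}{8}\tilde g_3^2T\,\Big\langle S(\Xi_U/4T)\Big(\sum_{i=1}^4\Phi_i\Big)^2\Big\rangle_c . \tag{3}
$$

The value $U[1]$ is the zero-field result of ZY with a bare vertex.

The average $\langle\cdot\rangle_c$ is uniform over the allowed momenta. For $\Phi$ independent of $x$, Eqs. (2) and (3) are the exact golden-rule forms. For general $\Phi$ we use the standard Fermi-liquid reduction, valid to leading order in $T/t_b$. The four energies are then averaged independently of the momenta, with probability density proportional to $\delta(\sum x_i)\prod\operatorname{sech}(x_i/2)$. The solution is even in $x$, so the signs of the $x_i$ are immaterial.

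Equations (1)–(3) define the model, and the equalities and bounds below are exact for it. They describe the limit in which $\omega$, $\tilde g_i^2$ and the disorder variance tend to zero in fixed ratios. In that limit $\omega\ll T$, and the density-wave transition temperature is exponentially small. A "strong field" means that $\omega$ is large compared with the scattering rates.

We need three properties of $N$. Let $\bar\Phi(\mathbf p)$ be the thermal average of $\Phi$, and let a dot denote $d/dT$. First, the Appendix shows that

$$
N[\Phi]\ge\tfrac13N[\bar\Phi],\qquad U[\Phi]\ge\tfrac13U[\bar\Phi]. \tag{4}
$$

Second, $\Xi$ is bounded and the four momenta are pairwise independent. Hence, for some $c_T>0$,

$$
N1=0,\qquad N[\Phi]\ge c_T\big\langle(\bar\Phi-\langle\Phi\rangle)^2\big\rangle . \tag{5}
$$

Third, $0\le-yS'/S\le2|y|$. Hence, for some finite $c_T'$,

$$
N\le T\dot N\le c'_TN , \tag{6}
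$$

and the same holds for $U$.

## V. Resistivity of a Q1D Metal

Because $D$ is antisymmetric, $\langle\Phi\rangle=C[\Phi]$. Take trial functions with $\langle f\rangle=1$ and $\langle h\rangle=0$. Multiplying Eq. (1) by each of them gives

$$
1=\langle(Cf-\omega Df)\Phi\rangle,\qquad \langle\Phi\rangle=\langle(1-\omega Dh+Ch)\Phi\rangle .
$$

Apply the Cauchy–Schwarz inequality in the metric $C$. The cross terms vanish by antisymmetry, and we find

$$
\rho\le C[f]+C^{-1}[\omega Df], \tag{7}
$$

$$
1/\rho\le C[h]+C^{-1}[1-\omega Dh], \tag{8}
$$

where $C^{-1}[j]=\sup_\Phi\langle j\Phi\rangle^2/C[\Phi]$. Dual bounds of this kind are familiar from advection-diffusion problems [18]. The choices $h=0$ and $f=1$ give

$$
\rho(0,T)\le\rho(H,T)\le\bar\gamma+U[1]. \tag{9}
$$

The variational calculation of ZY corresponds to $f=1$. Both $D$ and $N$ annihilate this function, so that calculation cannot see the effect studied here.

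For $g_3=0$, put $\Phi=(1-\psi)/\rho$ with $\langle\psi\rangle=0$. Let $C'$ be $C$ projected onto functions of zero mean. The mean and zero-mean parts of Eq. (1) are

$$
\rho=\bar\gamma-\langle\beta\psi\rangle=\bar\gamma-C[\psi],\qquad(\omega D+C')\psi=\beta . \tag{10}
$$

Differentiating the inverse operator gives

$$
\frac{d\rho}{dT}=\dot N(\psi_-,\psi_+), \tag{11}
$$

where $\psi_\pm$ solve Eq. (10) with $\pm\omega$. The slope is therefore positive when $\psi$ is even in the field, and negative when $\psi$ is odd.

## VI. Temperature Dependence of Resistivity in Zero Magnetic Field

At $\omega=0$ we have $\psi_+=\psi_-$. If $\beta\ne0$, then $\langle\beta\bar\psi\rangle=C[\psi]>0$, so $\bar\psi$ is not constant. Equations (5), (6) and (11) give $d\rho/dT>0$. This proves A1.

With umklapp scattering, Eq. (1) gives directly $d\langle\Phi\rangle/dT=-(\dot N+\dot U)[\Phi]<0$. The zero-field slope is thus metallic for every $g_3$.

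## VII. Temperature Dependence of Resistivity in a Magnetic Field

In this section $g_3=0$, $T$ is fixed, and $\omega\to\infty$. Convergence refers to the norm $C[\cdot]^{1/2}$, in which the form $\dot N$ is continuous by Eq. (6).

Let $\beta_0$ be the average of $\beta$ along the orbits. It consists of the Fourier harmonics $\beta_{\mathbf l}$ with $l_y+\nu l_z=0$.

**Effective dimensionality one.** For a single layer, or for irrational $\nu$, we have $\beta_0=0$. The equation $D\chi=\beta$ has the solution

$$
\chi(\mathbf p)=\sum_{\mathbf l\ne0}\frac{\beta_{\mathbf l}\,e^{i\mathbf l\cdot\mathbf p}}{i(l_y+\nu l_z)} .
$$

For smooth $\beta$, the series converges in 2D, and in 3D for every Diophantine $\nu$, hence for almost every $\nu$.

Any other solution of zero mean is $\chi+k(x)$ with $\langle k\rangle=0$. Now $K(\chi,k)=\langle\chi\gamma\rangle\langle k\rangle=0$. Also $N(\chi,k)=0$, because the four energies have the same distribution. So $\chi$ is the unique zero-mean solution with the least value of $C$.

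Multiply Eq. (10) by $\chi$ and use $\langle\chi\beta\rangle=\langle\chi D\chi\rangle=0$. This gives $\omega\langle\beta\psi\rangle=C(\chi,\psi)$, that is,

$$
C[\omega\psi]=C(\chi,\omega\psi),\qquad C[\omega\psi-\chi]=C[\chi]-C[\omega\psi]. \tag{12}
$$

Hence $C[\omega\psi]\le C[\chi]$, and $\psi\to0$. By Eq. (10), every weak limit $\chi'$ of $\omega\psi$ satisfies $D\chi'=\beta$. It also has zero mean and $C[\chi']\le C[\chi]$, so $\chi'=\chi$. Equation (12) then shows that the convergence is strong.

Thus $\omega\psi_\pm\to\pm\chi$, and Eqs. (10) and (11) give

$$
\rho=\bar\gamma-\frac{K[\chi]+N[\chi]}{\omega^2}+o(\omega^{-2}),\qquad
\frac{d\rho}{dT}=-\frac{\dot N[\chi]}{\omega^2}+o(\omega^{-2}). \tag{13}
$$

By Eqs. (5) and (6), $\dot N[\chi]>0$. This proves A2. Since $\chi$ does not depend on energy, $N[\chi]$ is the exact golden-rule integral (2).

**Effective dimensionality two.** Let $\nu$ be rational and $\beta_0\ne0$. Let $Z$ be the space of zero-mean functions annihilated by $D$.

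Equation (10) gives $C[\psi_\pm]\le\bar\gamma$. Dividing that equation by $\omega$ shows that every weak limit $\psi_0$ lies in $Z$. Multiplying it by $k\in Z$ gives

$$
C(k,\psi_0)=\langle k\beta_0\rangle\qquad\text{for all }k\in Z .
$$

This determines $\psi_0$ uniquely, and it is the same for both signs of the field. The convergence is strong, because $C[\psi_\pm]=\langle\beta\psi_\pm\rangle\to\langle\beta_0\psi_0\rangle=C[\psi_0]$. Therefore

$$
\rho\to\bar\gamma-C[\psi_0],\qquad \frac{d\rho}{dT}\to\dot N[\psi_0]. \tag{14}
$$

Since $\beta_0\ne0$, we have $\langle\beta_0\bar\psi_0\rangle=C[\psi_0]>0$, so $\bar\psi_0$ is not constant. The resistivity has a dip and a strictly positive slope. This proves A3.

At fixed $\omega$ and $T$, these signs survive a small enough $g_3$, because $U$ and $\dot U$ are bounded by a constant times $g_3^2C$ (Appendix). We do not claim this uniformly in $\omega$, since the slope (13) decays with the field. The next section keeps $g_3$ explicitly.

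## VIII. Magnitude of the Upturn and of the Magic-Angle Dips

Equation (13) describes a small correction to $\bar\gamma$. We now show that the full change of $\rho$ can be large, even when $\bar\gamma\ll\omega$ and the orbits remain open.

### Disorder

In addition to point impurities, take a static period-doubling potential whose envelope has correlations $e^{-|x-x'|/\xi}$ along the chains. Its transverse correlation length is finite but long. We neglect the transverse momentum transfer in $K$, so the potential scatters $(+,\mathbf p)$ into $(-,\mathbf p)$.

For $T$ and the smaller tunneling amplitudes much less than $v_F/\xi$, the longitudinal momentum mismatch is $q=4t_b\cos\varphi_b\cos p_y/v_F$. The Born rate is proportional to $1/(1+q^2\xi^2)$. Hence

$$
K\Phi=\gamma_0\Phi+\gamma_h\,\ell(p_y)\,w(p_z)\,\frac{\Phi(\mathbf p)+\Phi(-\mathbf p)}2, \tag{15}
$$

$$
\ell(p)=\frac{1-r^2}{1+2r\cos2p+r^2}=1+2\sum_{j\ge1}(-r)^j\cos2jp .
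$$

Here $2\sqrt r/(1-r)=4t_b\xi\cos\varphi_b/v_F$, and $\bar\gamma=\gamma_0+\gamma_h$. For a single layer, $w=1$. In 3D we let the potential modulate the interlayer tunneling amplitude, which gives $w=2\cos^2p_z$. We assume $0<\varphi_b<\pi/2$, as in the triclinic salts [5].

### Collision rates

Let $t'$ be the sum of all $|t_{\mathbf l}|$ other than $t_b$. Assume $t'\le T\le t_b/4$ and $g_3\le g_2$, and define

$$
\theta=p_y+\varphi_b,\quad \delta=\frac T{t_b},\quad L=\ln\frac1\delta,\quad \Gamma=\frac{\tilde g_2^2T^2}{t_b},\quad \epsilon=\frac{g_3^2}{g_2^2}.
$$

The sign $\lesssim$ hides constants that depend only on $\varphi_b$. For $h$ independent of energy and for any $\Phi$, we claim that

$$
N[h]\lesssim\Gamma L^2\max h^2,\qquad U[h]\lesssim\epsilon\,\Gamma L^2\max h^2,\qquad N[\sin2\theta]\lesssim\delta^2\,\Gamma L^2, \tag{16}
$$

$$
N[\Phi]\gtrsim\Gamma\big(\langle\Phi\cos2\theta\rangle^2+\langle\Phi_z^2\rangle\big),\qquad U[\Phi]\gtrsim\epsilon\,\delta\,\Gamma\langle\Phi\rangle^2 . \tag{17}
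$$

Here $\Phi_z$ is $\bar\Phi$ minus its average over $p_z$.

The key point is that $\sin2\theta$ relaxes slowly, while its derivative $\cos2\theta$ relaxes quickly. Frequent collisions therefore shield the slow mode from the Lorentz force.

*Derivation of Eq. (16).* Put $\theta_{1,2}=s\pm u$ and $\theta_{3,4}=s\pm u'$, with $s,u,u'$ independent and uniform. The $t_b$ part of $\Xi$ factorizes, as in Refs. [5,6]:

$$
\Xi_b=4t_b\cos s\,(\cos u-\cos u'),\qquad|\Xi-\Xi_b|\le8T .
$$

The quantity $y_b=|\Xi_b|/4T$ is $2/\delta$ times the product of $|\cos s|$, $|\sin\frac{u+u'}2|$ and $|\sin\frac{u-u'}2|$. These three factors are independent, and each is below $\lambda$ with probability at most $\lambda$. Their product is therefore below $\lambda$ with probability at most $\lambda(1-\ln\lambda)^2$. Since $S(\Xi/4T)\lesssim e^{-y_b}$, we get

$$
\big\langle(1+y_b^2)\,S(\Xi/4T)\big\rangle_c\lesssim\delta L^2 .
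$$

This gives the first estimate. The third follows from the identity

$$
\Delta\sin2\theta=2\sin s\,(\cos u+\cos u')\,\Xi_b/t_b ,
$$

which implies $|\Delta\sin2\theta|\le16\,\delta y_b$.

For the second estimate, let $\Lambda(\mathbf P)$ be the average of $\exp\{ik[\varepsilon_\perp(\mathbf p)+\varepsilon_\perp(\mathbf P-\mathbf p)]\}$ over $\mathbf p$. Then

$$
|\langle e^{ik\Xi_U}\rangle_c|=|\langle\Lambda(\mathbf P)\Lambda(-\mathbf P)\rangle|\le\langle|\Lambda|^2\rangle=\langle e^{ik\Xi}\rangle_c .
$$

The Fourier transform of $S$ is nonnegative, so $\langle S(\Xi_U/4T)\rangle_c\le\langle S(\Xi/4T)\rangle_c$.

*Derivation of Eq. (17).* By Eq. (4), we may replace $\Phi$ by $\bar\Phi$. In Eq. (2), keep only the strip $|s-\pi/2|\le\delta$, where $S\ge S(4)$. Let $a_j$ and $b_j$ be the cosine and sine coefficients of $\bar\Phi-\Phi_z$ in $\theta$. At fixed $s$, the mean of $(\Delta\bar\Phi)^2$ is

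$$
4\langle\Phi_z^2\rangle+4\sum_{j\ge1}(a_j\cos js+b_j\sin js)^2 .
$$

Averaged over the strip, the $j=2$ term is at least $4a_2^2\cos^22\delta\ge3a_2^2$. This gives the first estimate.

For umklapp collisions, put $\theta_{1,2}=\varphi_b+s\pm u$ and $\theta_{3,4}=\varphi_b-s\pm u'$. Keep only the region where $u$ and $u'$ lie within $\delta$ of $\pi/2$. It has probability $(\delta/\pi)^2$, and $S\ge S(4)$ there. Each $\mathbf p_i$ is still uniformly distributed, so the mean of $\sum\bar\Phi_i$ over the region is $4\langle\Phi\rangle$. Jensen's inequality gives the second estimate.

### Upper bound for every field direction

In Eq. (7), take

$$
f=1+\frac{\sin2\theta}{\sin2\varphi_b}=1+\cos2p_y+\cot2\varphi_b\,\sin2p_y .
$$

Its even part vanishes at the hot spots $p_y=\pm\pi/2$. Equation (15) gives

$$
K[f]=\rho_*\equiv\gamma_0\Big(1+\frac1{2\sin^22\varphi_b}\Big)+\frac{\gamma_h}2(1-r)(3-r).
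$$

Since $Df=2\cos2\theta/\sin2\varphi_b$, Eqs. (16) and (17) yield

$$
\rho-\rho_*\lesssim\frac{\omega^2}\Gamma+(\delta^2+\epsilon)\,\Gamma L^2 . \tag{18}
$$

### Single layer

Let $G(p_y)$ be the odd function with $G'=\ell-1$. It satisfies $|G|\le\pi/2$, and $K[G]=\gamma_0\langle G^2\rangle$.

In Eq. (8), take $h=-\lambda G/\omega$. Since $C^{-1}\le K^{-1}$,

$$
C^{-1}[1-\omega Dh]\le\Big\langle\frac{(1-\lambda+\lambda\ell)^2}{\gamma_0+\gamma_h\ell}\Big\rangle\le\frac{(1-\lambda)^2}{\gamma_0}+\frac{\lambda^2}{\gamma_h}.
$$

Minimizing over $\lambda$ gives, at every field and temperature,

$$
\rho\ge\gamma_0+\left[\frac1{\gamma_h}+\frac{\gamma_0\langle G^2\rangle+N[G]+U[G]}{\omega^2}\right]^{-1}. \tag{19}
$$

Consider the range $\max(\gamma_0,\omega^2/\gamma_h)\le\Gamma\le\omega^2/\rho_*$, with $(\delta^2+\epsilon)\Gamma^2L^2\le\omega^2$. There, Eqs. (16), (18) and (19) combine to give

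$$
\frac1{L^2}\,\frac{\omega^2t_b}{\tilde g_2^2T^2}\ \lesssim\ \rho\ \lesssim\ \frac{\omega^2t_b}{\tilde g_2^2T^2}. \tag{20}
$$

This is the $H^2/T^2$ law. For the parameters chosen below, it holds while $\Gamma$ changes by the factor $\gamma_h/\rho_*$. That factor is arbitrarily large when $r\to1$ and $\gamma_0\ll\gamma_h$.

### Three dimensions

The Fourier series of $\beta=\gamma_h(\ell w-1)$ shows that $\beta_0=0$ unless $\nu$ is an integer $n$. In that case

$$
\beta_0=\gamma_h(-r)^{|n|}\cos2(p_z-np_y).
$$

For every $\nu$, the equation $D\chi=\beta-\beta_0$ has an odd solution. It satisfies $|\chi|\le c\,\gamma_h$, where $c$ depends only on $r$ and $\nu$.

In Eq. (8), take $h=-\chi/\omega\bar\gamma$, so that $1-\omega Dh=(\gamma-\beta_0)/\bar\gamma$. We have $C^{-1}[\gamma]\le K^{-1}[K1]=\bar\gamma$. Also $C^{-1}[\beta_0]\lesssim\gamma_h^2/\Gamma$ by Eq. (17), because $\beta_0$ averages to zero over $p_z$. The triangle inequality gives

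$$
\frac{\bar\gamma}\rho\le\Big(1+\sqrt{C^{-1}[\beta_0]/\bar\gamma}\Big)^2+\frac{C[\chi]}{\omega^2\bar\gamma},\qquad C[\chi]\lesssim c^2\gamma_h^2(\gamma_0+\Gamma L^2). \tag{21}
$$

At $\nu=n$, we also use Eq. (7) with

$$
f_n=\frac{\rho_n}{\bar\gamma+\beta_0},\qquad\rho_n=\sqrt{\bar\gamma^2-r^{2|n|}\gamma_h^2}.
$$

This function is even, has mean one, and is constant along the orbits. Hence $K[f_n]=\langle(\bar\gamma+\beta_0)f_n^2\rangle=\rho_n$, and

$$
\rho-\rho_n\lesssim\Gamma L^2\max f_n^2 . \tag{22}
$$

### The full temperature dependence

Fix $\varphi_b$, $r$, $\nu$ and $\gamma_0/\gamma_h$. Let $\eta=\omega/\tilde g_2^2t_b$ tend to zero, with

$$
\gamma_h=\eta^{1/6}\omega,\qquad \epsilon=\eta^{2/3},\qquad
(T_1,T_2,T_3,T_4)=t_b\,(\eta^{2/3},\eta^{1/2},\eta^{1/3},\eta^{1/8}),
$$

and $t'\le T_1$. At $T_1$, $T_2$ and $T_3$, the ratio $\Gamma/\omega$ equals $\eta^{1/3}$, $1$ and $\eta^{-1/3}$. The limiting values of $\rho/\bar\gamma$ are as follows. In the first row the field is switched off and all other parameters are kept.

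| | $T_1$ | $T_2$ | $T_3$ | $T_4$ |
|---|---|---|---|---|
| zero field | $\le\rho_*/\bar\gamma$ | $\le\rho_*/\bar\gamma$ | $\le\rho_*/\bar\gamma$ | $\infty$ |
| $\nu$ not an integer | $1$ | $1$ | $\le\rho_*/\bar\gamma$ | $\infty$ |
| $\nu=n$ | $\le\rho_n/\bar\gamma$ | $1$ | $\le\rho_*/\bar\gamma$ | $\infty$ |

The entries follow from the bounds above.

- The entries $\rho_*/\bar\gamma$ come from Eq. (18). Its right-hand side is $O(\gamma_h\eta^{1/6}L^2)$ at $T_3$, and at most of that order at $T_1$ and $T_2$ in zero field.
- The entries $1$ come from Eqs. (9) and (21). The corrections in Eq. (21) are $O(\eta^{1/12})$, and $U[1]/\bar\gamma=O(\eta^{1/2}L^2)$. For noninteger $\nu$ the same estimates hold at all $T\le T_2$, because $N$ and $U$ increase with $T$.
- The entry $\rho_n/\bar\gamma$ comes from Eq. (22), since $\Gamma L^2=\gamma_h\eta^{1/6}L^2$ at $T_1$.
- The last column comes from $\langle\Phi\rangle\ge U[\Phi]$ and Eq. (17). These give $\rho\gtrsim\epsilon\delta\Gamma=\gamma_h\eta^{-1/8}$.

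Both $\rho_*/\bar\gamma$ and $\rho_n/\bar\gamma$ tend to zero as $r\to1$ and $\gamma_0/\gamma_h\to0$. So $\rho$ has a minimum between $T_2$ and $T_4$, below which it rises by an arbitrarily large factor. At a magic angle it has a maximum between $T_1$ and $T_3$, and at other angles it has a plateau. Together with Sec. VI and Eq. (20), this proves B.

## IX. Conclusions

We have derived the dimensionality rule of ZY in a weakly scattering Fermi liquid. The same normal collisions give a metallic slope when a transverse momentum is conserved, and an insulating slope when the field mixes all transverse momenta.

An explicit model reproduces the observed sequence of minimum, large upturn, and magic-angle maximum in the resistivity along the chains. The bound (18) depends only on the field component normal to the layers. On the plateau, Eqs. (21) and (22) show that the dips are present for $\Gamma L^2\ll\gamma_h$ and absent for $\Gamma\gg\gamma_h$. Neither condition involves the field strength.

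Three questions remain open.

1. The ZY parameters for (TMTSF)₂PF₆ at 8 T give $\eta\approx0.9$, and their estimate of $1/\tau$ exceeds $T$. The experiments thus lie outside the range where our calculation is controlled. We have not derived the ZY identifications $T_{\min}\approx E_H$ and $T_{\max}\approx t_c$. Here both scales are set by scattering rates.

2. Anisotropic backscattering is an input, and we have not shown that the real crystals have enough of it. If this mechanism operates, the upturn should change with that disorder and should have no thermodynamic counterpart. This agrees with the NMR result of Ref. [4], but it does not explain the NMR anomaly reported for (TMTSF)₂ClO₄ [3].

3. The quantum regime $T\lesssim E_H$ requires a field-dependent collision integral, which we have not treated.

## Appendix

We derive Eq. (4). Each energy $x_i$ has the probability density $\mu(x)=3(\pi^2+x^2)m(x)/4\pi^2$. Any two of them have a joint density proportional to

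$$
\operatorname{sech}\frac{x_1}2\,\operatorname{sech}\frac{x_2}2\,\frac{x_1+x_2}{\sinh[(x_1+x_2)/2]} .
$$

Let $R\phi$ be the conditional mean of $\phi(x_2)$ given $x_1$. For even $\phi$, let $F(z)$ be the Fourier transform of $\phi(x)\operatorname{sech}(x/2)$ at wave number $z/\pi$. The equation $R\phi=\lambda\phi$ becomes

$$
\lambda(1-\partial_z^2)F=2\operatorname{sech}^2z\;F .
$$

Its even solutions are $P_l^1(\tanh z)$, with $\lambda=2/[l(l+1)]$ and $l=1,3,5,\dots$ [19]. The value $l=1$ corresponds to constant $\phi$. Therefore $0\le R\le1/6$ on even functions of zero $\mu$-mean.

Fix the momenta and absorb the signs in Eq. (2) or (3) into four even functions $\phi_i$. Let $M_i$ and $V_i$ be their means and variances under $\mu$. Expanding the square and using the bounds on $R$, we find for the energy average $E$

$$
E\Big(\sum\phi_i\Big)^2\ge\Big(\sum M_i\Big)^2+\frac56\sum V_i . \tag{23}
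$$

The difference $\bar\phi_i-M_i$ is the covariance of $\phi_i$ with $m/\mu$. Since $m/\mu\le4/3$ and its $\mu$-mean is one, its variance is at most $1/3$. Hence $|\bar\phi_i-M_i|\le\sqrt{V_i/3}$. The Cauchy–Schwarz inequality then gives

$$
\Big(\sum\bar\phi_i\Big)^2\le\Big(1+4\cdot\frac13\cdot\frac65\Big)E\Big(\sum\phi_i\Big)^2\le3\,E\Big(\sum\phi_i\Big)^2 ,
$$

which implies Eq. (4).

Equation (23) and $K\ge\gamma_0$ also show that, at fixed $T>0$, $C[\Phi]$ is bounded above and below by multiples of $\langle(\pi^2+x^2)\Phi^2\rangle$. The forms $U$ and $\dot U$ are bounded by a constant times $g_3^2$ in the same norm. The operator $D$ is antisymmetric and commutes with the weight $\pi^2+x^2$. Equations (1) and (10) therefore have unique solutions, differentiable in $T$.
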